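\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Sb}{\mathbf S}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\zb}{\mathbf z}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\ph}{\varphi}
\newcommand{\di}{\,\mathrm d}
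\newcommand{\Ki}{\mathcal K}
\newcommand{\SV}{\textup{(SV)}}
\newcommand{\St}[1]{\textup{(S$_{#1}$)}}

\title{Correlation functions of coalescing random walks\\ for every stable index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Consider coalescing random walks started from all of $\Z$, with a jump law attracted to an $\al$-stable distribution, $0<\al<2$. Neither symmetry nor further regularity is assumed. We show that the $N$-point correlation function is asymptotic to a universal constant, times the $N$-th power of the density, times the probability that $N$ independent walks do not collide. For $\al\le1$ the constant is $1$, and the same holds for every jump law on $\Z^d$, $d\ge2$. At $\al=1$ we find a necessary and sufficient condition for the non-collision probability to be asymptotic to a multiple of the $\binom N2$-th inverse power of the Green function, and we compute the correction when the condition fails. For $1<\al<2$ this probability is regularly varying, with an exponent of order $N$.
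\end{abstract}

\section{Introduction}

Put a particle on each site of $\Z^d$, let the particles perform independent rate $1$ random walks, and merge any two that meet. Let $\rho_N(\xb,t)$ be the probability that the distinct sites $\xb=(x_1,\dots,x_N)$ are all occupied at time $t$, and let $\rho(t)=\rho_1(0,t)$ be the density. For simple random walk, the decay of $\rho$ was found by Bramson and Griffeath \cite{BG80}. Van den Berg and Kesten \cite{BK00,BK02} treated $d\ge3$ by an approximate differential equation, and Hermon, Li, Yao and Zhang \cite{HLYZ22} treated transient unimodular transitive graphs.

Higher correlations are governed by the probability $q_N(\xb,t)$ that $N$ independent walks have not collided by time $t$. For planar simple random walk, Lukins, Tribe and Zaboronski \cite{LTZ18} proved that
\begin{equation}\label{fact}
\rho_N(\xb,t)\sim\rho(t)^Nq_N(\xb,t),
\end{equation}
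where $q_N(\xb,t)\sim c_\xb(\log t)^{-\binom N2}$ by a result of Cox, Merle and Perkins \cite{CMP10}. Coalescing Brownian motions on the line were analysed in \cite{MRTZ06} by the Karlin--McGregor formula.

The closest work to ours is that of Yu \cite{Yu25}. It proves \eqref{fact}, with explicit asymptotics for both factors, for symmetric walks on $\Z$ attracted to a stable law of index $\al\le1$. In the recurrent case it needs an additional hypothesis, called $B_t\in\mathcal B$ there. Three problems are left open in \cite[Section~1.3]{Yu25}: to remove this hypothesis, to allow non-symmetric walks, and to treat $\al>1$.

We address all three. The factorization \eqref{fact} holds whenever the Green function varies slowly. The explicit formula of \cite{Yu25}, which was expected to persist without the additional hypothesis, does not always do so, and we determine exactly when it does. For $\al>1$, \eqref{fact} holds up to a universal constant.

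\medskip\noindent{\bf Notation.} Constants $c,C\in(0,\infty)$ may depend on the jump law, on $N$ and on $\xb$, and may change at each occurrence. We put $\ups=\binom N2$. Potter's bounds, Karamata's theorems and the monotone density theorem are used in the forms given in \cite[Sections~1.5--1.7]{BGT89}.

\subsection{Model and main results}

The jump kernel $p$ is a probability on $\Z^d\setminus\{0\}$ whose support generates the group $\Z^d$. In the graphical construction, arrows from $x$ to $x+w$ appear at rate $p(w)$ and particles follow the arrows. Let $\xi_t$ be the occupied set, with $\xi_0=\Z^d$. We set $\rho_N(\xb,t)=0$ if two coordinates of $\xb$ agree.

Let $X$ be the rate $1$ walk with the \emph{reversed} kernel $p(-\,\cdot)$. Let $\Xb=(X^1,\dots,X^N)$ consist of independent copies of $X$, let $\tau$ be the first time two of them coincide, and put
\[
q(t)=q_N(\xb,t)=\P_\xb(\tau>t).
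\]
The difference $\De=X^1-X^2$ is a symmetric walk of rate $2$. Define
\[
u(t)=\P_0(\De_t=0),\quad G(t)=\int_0^tu(s)\di s,\quad
\eps(t)=\frac{t\,u(t)}{G(t)},\quad \Sigma(t)=\int_1^t\eps(s)^2\,\frac{\mathrm ds}{s}.
\]
We work under one of the following hypotheses.
\begin{itemize}
\item[\SV] $G$ is slowly varying. Equivalently, $\eps(t)\to0$.
\item[\St\al] $d=1$, and $p$ is in the domain of attraction of a stable law with index $\al\in(0,2]$ and arbitrary skewness $\beta\in[-1,1]$. If $\al=2$, we also require a finite moment of some order $\mu_*>\max(2,N-1)$. If $\al<2$, we put $\mu_*=\al$.
\end{itemize}
Under \St\al, let $B_t$ be a continuous increasing norming function for $X_t$. It is regularly varying with index $1/\al$, and $u(t)\sim c/B_t$. So \St\al\ implies \SV\ exactly when $\al\le1$.

\begin{theorem}[Density]\label{T:den}
\textup{(i)} Under \SV, $\rho(t)\sim2G(t)/t$. Under \St\al\ with $\al\le1$, the relative error is $O(\eps(t)^\gamma)$ for each $0<\gamma<\al/(1+\al)$.

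\textup{(ii)} Under \St\al\ with $\al>1$, $B_t\rho(t)$ converges to a limit in $(0,\infty)$.
\end{theorem}

In the next two theorems $\xb$ is fixed and has distinct coordinates. With $H(y)=-y\log y-(1-y)\log(1-y)$, put
\begin{equation}\label{kappa}
\kappa_\beta=\frac12-\frac12\int_0^1\frac{\beta^2H(y)^2}{\pi^2+\beta^2H(y)^2}\Big(1+\frac2y\Big)\di y\ \in\ \Big(\frac14,\frac12\Big].
\end{equation}

\begin{theorem}[Non-collision probability]\label{T:nc}
\textup{(i)} Under \SV, $q$ is slowly varying. If moreover $\Sigma(\infty)<\infty$, there is $c_\xb\in(0,\infty)$ such that
\[
q(t)=c_\xb\,G(t)^{-\ups}\Big(1+O\big(\eps(t/4)+\Sigma(\infty)-\Sigma(t/4)\big)\Big).
\]

\textup{(ii)} Under \St1, if $\Sigma(\infty)=\infty$, then
\[
q(t)=G(t)^{-\ups}\exp\Big\{\big(\kappa_\beta N(N-1)(N-2)+o(1)\big)\Sigma(t)\Big\}.
\]

\textup{(iii)} Under \St\al\ with $\al>1$, $q$ is regularly varying with an index $-\la_N$ that depends only on $N,\al,\beta$. For $\al=2$, $\la_N=\ups/2$. For $\al<2$,
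\[
\la_1=0,\qquad\la_2=1-1/\al,\qquad\la_N+\la_{N'}\le\la_{N+N'},\qquad\la_N<\la_{N-1}+1.
\]
\end{theorem}

Our main result is the following.

\begin{theorem}[$N$-point correlation function]\label{T:main}
\textup{(i)} Under \SV,
\[
\rho_N(\xb,t)\sim\rho(t)^Nq_N(\xb,t).
\]
Under \St\al\ with $\al\le1$, the relative error is $O(\eps(t)^\gamma)$ for each $0<\gamma<\al/(1+\al)$.

\textup{(ii)} Under \SV, if $\Sigma(\infty)<\infty$, then
\begin{equation}\label{explicit}
\rho_N(\xb,t)\sim2^Nc_\xb\,t^{-N}G(t)^{N-\ups}.
\end{equation}
Under \St1, if $\Sigma(\infty)=\infty$ and $N\ge3$, then instead $t^NG(t)^{\ups-N}\rho_N(\xb,t)\to\infty$.

\textup{(iii)} Under \St\al\ with $\al>1$, there is $K_N\in(0,\infty)$, depending only on $N,\al,\beta$, such that
\[
\rho_N(\xb,t)\sim K_N\,\rho(t)^Nq_N(\xb,t).
\]
In particular, $\rho_N(\xb,\cdot)$ is regularly varying with index $-N/\al-\la_N$.
\end{theorem}

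\begin{remark}
We have $\Sigma(\infty)=\int_1^\infty\eps\,\mathrm dG/G$. This is finite if $\De$ is transient, and also if $\eps\le CG^{-1/K}$ for some $K$. In the notation of \cite{Yu25}, $2G(t)=g_\al(0)l(2t)$ and $\eps(t)=1/\ell(2t)$, so the latter condition is $B_t\in\mathcal B$, and \eqref{explicit} is the formula proved there. For $d\ge2$ one always has $u(t)\le C/t$, so $\eps\le C/G$. Hence \eqref{explicit} holds for \emph{every} kernel in dimension $d\ge2$.
\end{remark}

\begin{remark}
Let $p(x)$ be proportional to $x^{-2}\exp\{-(\log|x|)^\zeta\}$ with $0<\zeta<1$. These tails are the examples outside $\mathcal B$ given in \cite{Yu25}. Here
\[
tu(t)\sim c\,e^{(\log B_t)^\zeta},\qquad G(t)\sim c\int_0^{\log B_t}e^{y^\zeta}\di y,\qquad \eps(t)\sim\zeta(\log t)^{\zeta-1}.
\]
For $N\ge3$, \eqref{explicit} therefore holds if and only if $\zeta<1/2$. At $\zeta=1/2$ it misses a factor $(\log t)^{N(N-1)(N-2)/8+o(1)}$.
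\end{remark}

\subsection{Proof strategy}

As in \cite{BK00,LTZ18,Yu25}, we trace the particles back over a time $s\ll t$ and use negative correlation. We do this through the exact evolution equation for $\rho_N$. Under \SV, the main input needed about $q$ is its slow variation. This follows from a short recursion, without knowing the order of $q$ and without a local limit theorem.

To compute $q$, we sum the potential kernel over all pairs of walks and stop the resulting martingale at $\tau$. Logarithms of pairwise distances appear in earlier work on the planar problem \cite{Gau09,CMP10}. At a collision at time $t$, one summand vanishes and the other $\ups-1$ are close to $G(t)$. This produces $G^{-\ups}$. However, two walks tend to meet where their density is large, and so they are closer than usual to a third walk. This bias produces $\kappa_\beta$.

For $\al>1$ we prove a spectral gap for the rescaled stable system killed at collision. Weighted spaces are a standard tool for such quasi-stationary problems; see \cite{CV23}. The specific point here is the strict inequality $\la_N<\la_{N-1}+1$, which makes a product weight work by induction on $N$. It comes from sending one particle far away in a single jump, a mechanism familiar from ordered walks with heavy tails \cite{DW12}.

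\subsection{Discussion}

Power laws for non-colliding L\'evy flights were predicted by renormalization group methods in \cite{GG10}. The correction in Theorem~\ref{T:nc}(ii) is the critical counterpart of the second-order terms in such expansions; see also \cite{CK03}. Exit times of walks attracted to isotropic stable laws from circular cones are studied in \cite{CDPW24}. Our process has independent coordinates and can jump over the killing set.

Coalescing stable processes with $\al>1$, and the convergence of walks to them, are studied in \cite{EMS13,MRV19,MR24}. Theorem~\ref{T:den}(ii) and Lemma~\ref{L:macro} are close to those results, and we include proofs to have them in the form we need. Likewise, matching density bounds such as Proposition~\ref{P:apriori} are known for transitive chains with symmetric rates \cite{HLYZ22}.

The constant in Theorem~\ref{T:main}(iii) cannot be dropped in general. For simple random walk, $-\rho'(t)=\rho_2((0,1),t)$ and $\rho(t)\sim q_2((0,1),t)\sim(\pi t)^{-1/2}$, so $K_2=\pi/2$ when $\al=2$. For $1<\al<2$ and $N\ge2$, Theorem~\ref{T:nc} gives $\lfloor N/2\rfloor(1-1/\al)\le\la_N<N-1$. This rules out a quadratic exponent of Karlin--McGregor type. We do not obtain closed forms for $K_N$ or for $\la_N$, $N\ge3$, in that range. We also do not treat $\al=2$ without the moment condition.

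\medskip\noindent{\bf Organization.} Section~\ref{S:rw} collects estimates for one or two walks. Section~\ref{S:nc} proves Theorem~\ref{T:nc}, and Section~\ref{S:crw} proves Theorems~\ref{T:den} and~\ref{T:main}.

\section{Random walk estimates}\label{S:rw}

Write $p_t(y)=\P_0(X_t=y)$ and $\psi(k)=2\sum_wp(w)(1-\cos k\cdot w)$. Then
\[
u_t(z):=\P_z(\De_t=0)=\sum_yp_t(y)p_t(y+z)=\int_{[-\pi,\pi]^d}\cos(k\cdot z)\,e^{-t\psi(k)}\frac{\mathrm dk}{(2\pi)^d}.
\]
Thus $u$ decreases to $0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{sup}
u_t(z)\le u(t),\qquad p_t(z)\le u(t/2).
\end{equation}
The two forms of \SV\ are equivalent because $G(2t)-G(t)\le tu(t)\le2(G(t)-G(t/2))$. Put $G_t(z)=\int_0^tu_s(z)\di s$, so that $\sum_zG_t(z)=t$.

\subsection{First hitting time}

Let $T=\inf\{t\ge0:\De_t=0\}$, and define
\[
j(t)=\sum_wp(w)\P_w(T>t),\qquad R(t)=\sum_z\P_z(T\le t).
\]

\begin{lemma}\label{L:range}
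We have $R(t)=1+2\int_0^tj(s)\di s$, so $R(t)/t$ is decreasing. For $s,t>0$,
\begin{equation}\label{range}
\P_z(T\le t)\ge\frac{G_t(z)}{G(t)},\qquad
\frac t{G(t)}\le R(t)\le\frac{t+s}{G(s)},\qquad
j(t)\le\frac{R(t)}{2t}\le\frac1{G(t)}.
\end{equation}
Under \SV, $R(t)\sim t/G(t)$ and $j(t)\sim1/(2G(t))$. Under \St\al\ with $\al>1$, $R(t)\asymp B_t$.
\end{lemma}

\begin{proof}
$R(t)$ is the expected number of sites visited by $\De$ up to time $t$. By time reversal, a jump at time $s$ reaches a new site with probability $j(s)$. This gives the formula for $R$. The strong Markov property gives $G_t(z)\le\P_z(T\le t)G(t)$ and $\P_z(T\le t)G(s)\le G_{t+s}(z)$. Summing over $z$ and using that $j$ decreases, we get \eqref{range}. Under \SV, take $s=\de t$ with $\de$ small, and then apply the monotone density theorem. For $\al>1$, Karamata's theorem gives $G(t)\asymp t/B_t$.
\end{proof}

\subsection{Potential kernel}

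Let $b_t(z)=\int_t^\infty(u(v)-u_v(z))\di v\ge0$. The potential kernel is $a=b_0$, so for every $v\geq0$,
\begin{equation}\label{split}
a(z)=G(v)+b_v(z)-G_v(z).
\end{equation}

\begin{lemma}\label{L:pot}
The function $\sqrt{b_t}$ is finite, even and subadditive on $\Z^d$, and
\[
\E_0\,b_t(\De_s)\le s\,u(t),\qquad b_t(z)\le C_z\,u(t),\qquad\sum_wp(w)b_t(w)\le Cu(t).
\]
The process $a(\De_{t\wedge T})$ is a martingale.
\end{lemma}

\begin{proof}
Subadditivity follows from $2b_t(z)=\int_t^\infty\|p_v-p_v(\cdot+z)\|_2^2\di v$. By Tonelli's theorem, $\E_0b_t(\De_s)=G(t+s)-G(t)\le su(t)$. Taking $s=1$ gives the other two bounds, since $\P_0(\De_1=z)$ is positive and at least $cp(z)$. In the same way $\E_za(\De_t)=a(z)+G_t(z)$. Hence $a(\De_t)-\int_0^t1_{\{\De_s=0\}}\di s$ is a martingale, and we stop it at $T$.
\end{proof}

\subsection{Stable limits}

Under \St\al\ we use the classical limit theorems, in particular the local limit theorem \cite[Theorem~4.2.1]{IL71}: for suitable centerings $c_t$,
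\[
\sup_z\big|B_tp_t(z)-g((z-c_t)/B_t)\big|\to0,
\]
where $g$ is the density of the stable limit.

For $\al=1$, we normalize so that $g$ has characteristic function $\exp(-\frac12|k|-i\frac\beta\pi k\log|k|)$. The sign of $\beta$ plays no role below. Then $\De_t/B_t$ converges to a standard Cauchy variable, and $u(t)\sim1/(\pi B_t)$.

For $\al>1$, let $m$ be the mean jump of $X$ and put $\bar X_t=X_t-mt$. Then $\bar X_{t\,\cdot}/B_t$ converges in the Skorokhod topology to a strictly stable process $S$.

We also use the standard moment bounds, for walks started at $0$ and $t\ge1$:
\begin{equation}\label{mom}
\E\sup_{s\le t}|\De_s|^{1/2}\le CB_t^{1/2}\quad(\al=1),\qquad
\E\sup_{s\le t}|\bar X_s|^\mu\le C_\mu B_t^\mu\quad(\al>1,\ 0<\mu<\mu_*).
\end{equation}

\begin{lemma}\label{L:log}
Assume \St1\ and fix $\de>0$. For large $r$ and all $z$, we have $b_{\de r}(z)\le C_\de\,ru(r)(|z|/B_r)^{1/4}$. If $r\to\infty$ and $z/B_r\to y$, then $b_{\de r}(z)/(ru(r))\to\frac12\log(1+y^2/\de^2)$.
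\end{lemma}

\begin{proof}
The function $\psi$ is regularly varying at $0$ with index $1$, and is positive elsewhere on $[-\pi,\pi]$. By Potter's bounds, $v\psi(k/B_v)\ge c|k|^{1/2}$ for $1\le|k|\le\pi B_v$ and large $v$. Since $1-\cos x\le2|x|^{1/4}$, the Fourier formula gives $u(v)-u_v(z)\le Cu(v)(|z|/B_v)^{1/4}$. Integration proves the bound. By the local limit theorem and dominated convergence, the limit equals $\int_\de^\infty\big(\frac1s-\frac s{s^2+y^2}\big)\di s$.
\end{proof}

\begin{lemma}\label{L:inv}
Assume \St\al\ with $\al>1$. Start finitely many independent walks from points $x_i^t$ with $x^t_i/B_t\to y_i$, and let $\tau_{ik}$ be their pairwise meeting times. The paths $\bar X^i_{t\,\cdot}/B_t$ and the times $\tau_{ik}/t$ converge jointly in law to independent copies of $S$ started from the $y_i$ and their meeting times. The limiting times have no atoms in $(0,\infty)$, and no three limiting paths meet at a positive time.
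\end{lemma}

\begin{proof}
We have $\E_ze^{-T/t}=\int_0^\infty e^{-v/t}u_v(z)\di v\big/\int_0^\infty e^{-v/t}u(v)\di v$. Since $u$ has index $-1/\al>-1$, the local limit theorem shows that this tends to $1$ when $z/B_t\to0$. Hence
\begin{equation}\label{near}
\lim_{\de\downarrow0}\limsup_{t\to\infty}\max_{|z|\le\de B_t}\P_z(T>\eta t)=0\qquad(\eta>0).
\end{equation}
Couple the paths so that they converge almost surely. By quasi-left-continuity, a limiting difference is bounded away from $0$ on compact intervals before its first zero. So $\liminf\tau_{ik}/t$ is at least that zero. Conversely, for large $t$ the rescaled discrete difference enters $(-\de,\de)$ no later than $o(1)$ after that zero, and we apply \eqref{near} at the entrance time. There are no atoms because $S_t$ has a density. There are no triple meetings because a non-degenerate planar strictly stable process does not hit points.
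\end{proof}

\section{First collision time}\label{S:nc}

The letters $e,f$ denote pairs of indices, and $\De^e$ is the difference of the two walks in $e$.

\subsection{Slow variation}

Fix $r>0$ and a pair $f$. Let $\tP=\tP_{r,f}$ be the law of $\Xb$ on $[0,r]$ when a uniformly chosen member of $f$ makes an extra jump at time $r$. Put $F=\{\tau=r,\ \De^f_r=0\}$. Each walk jumps at rate $1$, and exactly one pair meets at time $\tau$. So for $\ph\ge0$,
\begin{equation}\label{palm}
\E[\ph(\Xb_\tau);\tau\le t]=\int_0^t2\sum_f\tE_{r,f}[\ph(\Xb_r);F]\di r.
\end{equation}
Let $A_v$ be the event that $\De^f_s\ne\De^f_r$ for all $s\in[r-v,r)$. It depends only on the jumps in $(r-v,r]$, and $\tP(A_v)=j(v)$ by time reversal. If $v+v'<r$, then
\begin{equation}\label{three}
F\subset\{\tau>v\}\cap\{\De^f_r=0\}\cap A_{v'}.
\end{equation}
Given the jumps outside $(v,r-v']$, the middle event has probability at most $u(r-v-v')$.

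\begin{lemma}\label{L:sv}
Assume \SV, and let $\Xb_0$ have any law on configurations with distinct coordinates. Then $q(t)=\P(\tau>t)$ is slowly varying, and
\begin{equation}\label{haz}
0\le-q'(r)/q(r)\le Cu(r/4)/G(r)\qquad(r\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Taking $v=r/2$ and $v'=r/4$ in \eqref{three} gives $-q'(r)\le2\ups\,q(r/2)u(r/4)/G(r/4)$. It therefore suffices to prove slow variation. Integration gives
\[
q(t)-q(2t)\le8\ups\,\eps(t/4)\,q(t/2).
\]
Choose $t_0$, not depending on the initial law, such that $8\ups\eps(t/4)\le1/4$ for $t\ge t_0$. If $q(t)\ge q(t/2)/2$ for some $t\ge t_0$, then $q(2t)\ge(1-16\ups\eps(t/4))q(t)\ge q(t)/2$. By induction $q(2^{n+1}t)/q(2^nt)\to1$, and so the monotone function $q$ is slowly varying. Otherwise $q(2^nt_0)\le2^{-n}$ for all $n$. We now exclude this second alternative.

If the coordinates of $\yb$ are far enough apart, then $q_N(\yb,t_0)\ge1/2$, so $q_N(\yb,\cdot)$ is slowly varying. Some such $\yb$ is reached at time $1$ without collision with positive probability. Indeed, take a possible step $w$, order the particles by their scalar product with $w$, and move them by $Nk,(N-1)k,\dots,k$ steps $w$, the foremost first, with $k$ large. Thus $q(t)\ge cq_N(\yb,t)$, which excludes the second alternative.
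\end{proof}

\subsection{Proof of Theorem~\ref{T:nc}(i) and (ii)}

Assume \SV. The first lemma says that the conditioning does not inflate increments.

\begin{lemma}\label{L:block}
For intervals $I=(s,t]\subset(0,r]$, let $\Theta(I)\ge0$ be a function of the jumps in $I$. Suppose that $\sqrt\Theta$ is subadditive over adjacent intervals. Suppose also that, for $|I|\ge1$, the mean of $\Theta(I)$ is at most $\Gamma(|I|/r)^{1/4}$ under both $\P$ and $\tP$. Then, for $1\le v\le r$ and $r\ge4$,
\begin{gather}
\E[\Theta((0,v])\mid\tau>v]+\tE[\Theta((r-v,r])\mid A_v]\le C\Gamma(v/r)^{1/4},\label{block1}\\
\tE[\Theta((0,r]);F]\le C\Gamma q(r)u(r/4)j(r).\label{block2}
\end{gather}
\end{lemma}

\begin{proof}
Cut $(0,v]$ into the intervals $(w,2w]$, $w=v/2,v/4,\dots$, and an initial interval of length in $[1,2)$. Since $\Theta((w,2w])$ is independent of $\{\tau>w\}$,
\[
\E[\Theta((w,2w]);\tau>v]\le\Gamma(w/r)^{1/4}q(w)\le C\Gamma(v/r)^{1/4}q(v)(w/v)^{1/8}
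\]
by Potter's bounds. The initial interval satisfies the last bound with $w=1$. Minkowski's inequality for $\sqrt\Theta$ in $L^2$ now bounds the first term of \eqref{block1}. The second term is bounded in the same way backwards from $r$, with $A_w$ and $j(w)$ in place of $\{\tau>w\}$ and $q(w)$.

For \eqref{block2}, use \eqref{three} with $v=v'=r/4$ and cut $(0,r]$ into quarters. Each quarter is disjoint from one of the two middle quarters. Integrating over the jumps in that middle quarter gives the factor $u(r/4)$. What remains is bounded by independence and \eqref{block1}.
\end{proof}

We apply this with $\Theta(I)$ equal to $b_r$ of the increment of $\De^e$ over $I$. Lemma~\ref{L:pot} allows $\Gamma=Cru(r)$, and it also controls the starting point. Next, for $v>0$ and $e\ne f$,
\begin{equation}\label{green}
\E[G_v(\De^e_r);\tau>r]\le Cvu(r/4)q(r),\qquad
\tE[G_v(\De^e_r);F]\le Cvu(r/4)^2q(r)j(r).
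\end{equation}
For the first bound, replace $\{\tau>r\}$ by $\{\tau>r/2\}$ and use \eqref{sup} and $\sum_zG_v(z)=v$. For the second, use \eqref{three} with end intervals of length $r/4$. Then integrate first over the jumps in $(r/4,3r/4]$ of a walk in $e\setminus f$; these jumps do not affect the event.

Put $Y^e_r=a(\De^e_r)-G(r)$. By \eqref{split}, we have shown that for $e\neq f$,
\begin{equation}\label{Y}
\E[|Y^e_r|;\tau>r]\le Cru(r/4)q(r),\qquad
\tE[|Y^e_r|;F]\le Cru(r/4)^2q(r)j(r).
\end{equation}

At $\al=1$ we need the exact asymptotics of these means. Let $W$ be the difference of independent variables with densities $\pi g^2$ and $g$. Note that $\int g^2=1/\pi$.

\begin{lemma}\label{L:bias}
Assume \St1, and put $Q=q(r)u(r)j(r)$. As $r\to\infty$, we have $\E[Y^e_r\mid\tau>r]=o(ru(r))$ and
\[
\frac{\tE[Y^e_r;F]}{ru(r)\,Q}\longrightarrow
\begin{cases}\E\log|W|&\text{if }|e\cap f|=1,\\0&\text{if }e\cap f=\emptyset.\end{cases}
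\]
\end{lemma}

\begin{proof}
Let $W_e=W$ if $|e\cap f|=1$, and let $W_e$ be standard Cauchy if $e\cap f=\emptyset$. We first show that for bounded continuous $\ph$,
\begin{equation}\label{law}
Q^{-1}\tE[\ph(|\De^e_r|/B_r);F]\to\E\ph(|W_e|).
\end{equation}
By \eqref{mom}, Lemma~\ref{L:block} applies with $\Gamma=C$ to $\Theta(I)=(\operatorname{osc}_I\De^e/B_r)^{1/2}$, where the oscillation is taken over the closure of $I$. Fix a small $\de>0$. Let $\Omega$ be the sum, over all pairs, of the oscillations on $[0,\de r]$ and on $[r-\de r,r]$, divided by $B_r$. Put
\[
E^0_\de=\{\tau>\de r\}\cap A_{\de r},\qquad E_\de=E^0_\de\cap\{\De^f_r=0\}.
\]
Then $\tP(E_\de^0)\sim q(r)j(r)$, and $\tE[\Omega^{1/2}\mid E^0_\de]\le C\de^{1/4}$ by \eqref{block1}.

Condition on the jumps in the two end intervals. The conditional mean of $\ph(|\De^e_r|/B_r)1_{\{\De^f_r=0\}}/u(r)$ is bounded. By the local limit theorem on the middle interval, it tends to $\E\ph(|W_e|)$ as $r\to\infty$ and $\de,\Omega\to0$. Here the density $\pi g^2$ arises from the product of the transition probabilities of the two walks in $f$. So \eqref{law} holds with $E_\de$ in place of $F$, in the limit $r\to\infty$ followed by $\de\to0$.

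We have $F\subset E_\de$. On $E_\de\setminus F$ there are two possibilities. The first is $\tau\in(\de r,r-\de r]$, which contributes at most
\[
(q(\de r)-q(r))\,u(\de r/2)\,j(\de r/2)=o(Q).
\]
The second is that a pair $e'\ne f$ meets during $(r-\de r,r)$, in which case $|\De^{e'}_r|/B_r\le\Omega$. Given $E_\de$, in the same iterated limit, $\Omega\to0$ in probability while $|\De^{e'}_r|/B_r$ converges to a law without atoms. So this contribution is also negligible, and \eqref{law} follows.

Now fix a new $\de\in(0,1)$ and write, by \eqref{split},
\[
Y^e_r=\big[b_{\de r}(\De^e_r)-G(r)+G(\de r)\big]-G_{\de r}(\De^e_r).
\]
We have $G(r)-G(\de r)\sim ru(r)\log(1/\de)$. By Lemma~\ref{L:log} and \eqref{law}, the bracket contributes $\frac12\E\log(\de^2+W_e^2)$ to the limit. The required uniform integrability holds because $\tE[(|\De^e_r|/B_r)^{1/2};F]\le CQ$ by \eqref{block2}. By \eqref{green}, the last term contributes $O(\de)$. Letting $\de\to0$ gives $\E\log|W_e|$, which is $0$ for a standard Cauchy variable.

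Finally, $\P(\cdot\mid\tau>r)$ and $\P(\cdot\mid\tau>\de r)$ are $o(1)$ apart in total variation. With \eqref{block1}, this shows that given $\tau>r$, $\De^e_r/B_r$ converges to a standard Cauchy variable. The preceding paragraph, with \eqref{block1} in place of \eqref{block2}, then proves the first assertion.
\end{proof}

\begin{lemma}\label{L:kappa}
$\E\log|W|=-\kappa_\beta$, and $\frac14<\kappa_\beta\le\frac12$.
\end{lemma}

\begin{proof}
The Fourier transform of $g^2$ is a convolution. Substituting $kx$ for the convolution variable, we get for $k>0$
\[
\E e^{ikW}=\frac k2\int_\R e^{-kw(x)}\di x,\qquad
w(x)=\frac{1+|x|+|1+x|}2+\frac{i\beta}\pi\big((1+x)\log|1+x|-x\log|x|\big).
\]
Use the identity $\frac12\log(\de^2+y^2)=\int_0^\infty(e^{-k}-e^{-\de k}\cos ky)\di k/k$ and let $\de\downarrow0$. This gives
\[
-\E\log|W|=\int_0^\infty\big(\operatorname{Re}\E e^{ikW}-e^{-k}\big)\frac{\mathrm dk}k.
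\]
For $\beta=0$ we have $\E e^{ikW}=(1+k/2)e^{-k}$, and the integral equals $1/2$. Since $e^{-k\operatorname{Re}w}-\operatorname{Re}e^{-kw}\ge0$, Tonelli's theorem gives in general
\[
-\E\log|W|=\frac12-\frac12\int_\R\Big(\frac1{\operatorname{Re}w}-\operatorname{Re}\frac1w\Big)\di x
=\frac12-\frac12\int_\R\frac{(\operatorname{Im}w)^2}{|w|^2}\frac{\mathrm dx}{\operatorname{Re}w}.
\]
Put $y=-x$ on $(-1,0)$, $y=1/(1+x)$ on $(0,\infty)$, and $y=-1/x$ on $(-\infty,-1)$. In each case $|\operatorname{Im}w|/\operatorname{Re}w=|\beta|H(y)/\pi$. The measure $\mathrm dx/\operatorname{Re}w$ becomes $\mathrm dy$, $\mathrm dy/y$ and $\mathrm dy/y$ respectively. This is \eqref{kappa}. Since $H(y)^2\le4y(1-y)$, the integral in \eqref{kappa} is at most $14/(3\pi^2)<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nc}(i) and (ii)]
We may take $N\ge2$. Slow variation is Lemma~\ref{L:sv}. Define $\Phi$ and $\vartheta$ by
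\[
\Phi(r)=\E\Big[\sum_ea(\De^e_r);\tau>r\Big]=\ups\,G(r)q(r)(1+\vartheta(r)).
\]
By Lemma~\ref{L:pot} and optional stopping, $\Phi(0)-\Phi(t)=\E[\sum_ea(\De^e_\tau);\tau\le t]$. Since $a(0)=0$, \eqref{palm} gives, for almost every $r$,
\[
\Phi'=(\ups-1)Gq'-\mathcal E,\qquad\mathcal E(r)=2\sum_f\sum_{e\ne f}\tE_{r,f}[Y^e_r;F].
\]
Put $\Psi=\ups\log(\Phi/\ups)-(\ups-1)\log q$. Then
\begin{equation}\label{Psi}
\Psi=\log(qG^\ups)+\ups\log(1+\vartheta),\qquad
\Psi'=-\frac1{1+\vartheta}\Big((\ups-1)\vartheta\frac{q'}q+\frac{\mathcal E}{Gq}\Big).
\end{equation}
By \eqref{haz} and \eqref{Y}, $\vartheta(r)=O(\eps(r/4))$ and $\Psi'(r)=O(\eps(r/4)^2/r)$. If $\Sigma(\infty)<\infty$, then $\Psi$ has a finite limit, and (i) follows.

Under \St1, Lemma~\ref{L:bias} gives $\vartheta=o(\eps)$. There are $N(N-1)(N-2)$ ordered couples $(e,f)$ with $|e\cap f|=1$, and $2j\sim1/G$. So Lemmas~\ref{L:bias} and~\ref{L:kappa} turn \eqref{Psi} into
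\[
\Psi'(r)=\big(\kappa_\beta N(N-1)(N-2)+o(1)\big)\eps(r)^2/r.
\]
Integration proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{T:nc}(iii)}

Assume \St\al\ with $\al>1$. If $\al<2$, we may assume by reflection that $S$ has upward jumps. If $\al=2$, all test functions in this subsection are taken to be symmetric in their coordinates. Let $D\subset\R^N$ be the set of points with distinct coordinates, and let
\[
V(\yb)=V_\mu(\yb)=\prod_{i=1}^N(1+|y_i|)^\mu,\qquad1<\mu<\mu_*.
\]
Let $\Sb$ consist of $N$ independent copies of $S$, started from $\yb$ \emph{at time $1$}, and let $\sigma$ be its first collision time. For $M>1$ and $1\le s\le t$, put
\[
P_M\ph(\yb)=\E_\yb[\ph(M^{-1/\al}\Sb_M);\sigma>M],\qquad
P_{s,t}\ph(\yb)=\E_{B_s\yb}[\ph(\bar\Xb_{t-s}/B_t);\tau>t-s].
\]
Statements about $P_{s,t}$ refer to points $\yb$ for which all $B_s(y_i-y_k)$ are integers. We have $P_MP_{M'}=P_{MM'}$ and $P_{r,s}P_{s,t}=P_{r,t}$.

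\begin{proposition}\label{P:gap}
There exist $\la=\la_N$, $\mu_N\in[1,\mu_*)$, a probability $\nu$ on $D$ with full support, and a continuous $h$ on $\R^N$, positive on $D$ and zero elsewhere, with $\nu P_M=M^{-\la}\nu$ and $\nu(h)=1$, such that the following holds. For $\mu\in(\mu_N,\mu_*)$, we have $h=o(V)$ at infinity, and:
\begin{itemize}
\item[\textup{(a)}] $\sup_{|\ph|\le V}\sup_\yb|M^\la P_M\ph-\nu(\ph)h|/V\to0$ as $M\to\infty$.
\item[\textup{(b)}] Let $\ph=O(V)$ be continuous and let $\eta>0$. For every large $M$ there is $s_0$ such that
\[
|(t/s)^\la P_{s,t}\ph-\nu(\ph)h|\le\eta V\qquad(s\ge s_0,\ M\le t/s\le M^2).
\]
\end{itemize}
Moreover, $\la_N<\la_{N-1}+1$ if $\al<2$, and $\la_N=\ups/2$ if $\al=2$.
\end{proposition}

\begin{proof}
We use induction, starting from the trivial case $N=0$, $\la_0=0$. Write $\|P_M\|=\sup P_MV/V$. This is submultiplicative and locally bounded in $M$. So $\la=-\lim_{M\to\infty}\log\|P_M\|/\log M$ exists, though for now it may depend on $\mu$.

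\emph{Step 1. For $\mu$ close enough to $\mu_*$,}
\begin{equation}\label{gap}
\la<\la_{N-1}+\mu/\al.
\end{equation}
For $\al=2$, the function $h_0=\prod_{i<k}|y_i-y_k|\le V_{N-1}$ is harmonic on $D$, vanishes off $D$, and is homogeneous of degree $\ups$. Hence $P_Mh_0=M^{-\ups/2}h_0$, which gives \eqref{gap} for $\mu>N-1$.

Let $\al<2$, and first consider $N-1$ particles. Fix $\mu_{N-1}<\mu'<\mu''<\al$. We claim that for $L\ge1$,
\begin{equation}\label{path}
\P_\yb\Big(\sigma>M,\ \max_i\sup_{[1,M]}|S^i|>LM^{1/\al}\Big)\le CL^{\mu'-\mu''}M^{-\la_{N-1}}V_{\mu''}(\yb).
\end{equation}
For $v=2^k<M$, put $Z_v=\prod_i(1+v^{-1/\al}\sup_{[v,2v\wedge M]}|S^i|)$. By (a) for $N-1$ particles, the conditional probability of surviving from time $2v\wedge M$ to time $M$ is at most $C(M/v)^{-\la_{N-1}}Z_v^{\mu'}$. Also by (a), $\E_\yb[Z_v^{\mu''};\sigma>v]\le Cv^{-\la_{N-1}}V_{\mu''}(\yb)$. On the event in \eqref{path}, some $Z_v$ exceeds $L(M/v)^{1/\al}$, and then $Z_v^{\mu'}\le(L(M/v)^{1/\al})^{\mu'-\mu''}Z_v^{\mu''}$. Summing over $v$ proves \eqref{path}.

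Let $\Ki'=\prod_{i<N}[i-\frac18,i+\frac18]$ and $\Ki=\Ki'\times[L+1,L+6]$, with $L\ge N$ large. Start $N$ particles in $\Ki$, and let $\mathcal A_M$ be the following event.
\begin{itemize}
\item During $[1,2]$, $S^N$ makes a jump with size in $[(L+3)M^{1/\al},(L+4)M^{1/\al}]$. Apart from this jump, each coordinate moves by at most $1/4$.
\item During $[2,M]$, $S^N$ moves by at most $M^{1/\al}$. The other coordinates do not collide, stay within $LM^{1/\al}$ of the origin, and end in $M^{1/\al}\Ki'$.
\end{itemize}
The first part has probability at least $c/M$. After it, the first $N-1$ coordinates lie in a compact set of distinct configurations that does not depend on $L$. By (a) and \eqref{path}, we can therefore fix $L$ so that the second part has conditional probability at least $cM^{-\la_{N-1}}$ for all large $M$. For such $M$, $\mathcal A_M$ implies $\sigma>M$ and $\Sb_M\in M^{1/\al}\Ki$.

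Now follow $\mathcal A_v$ by the rescaled copy of $\mathcal A_{M/v}$ on $[v,M]$, where $v=4^k$ and both $v$ and $M/v$ exceed a large constant. These events are disjoint for different $k$, because the largest jump of $S^N$ occurs during $[v,2v]$. There are at least $c\log M$ of them. So
\[
P_M1_\Ki\ge c(\log M)\,M^{-\la_{N-1}-1}1_\Ki.
\]
Fix a large $M$ with $c\log M>1$ and iterate. This bounds $\la$ by a number that is smaller than $\la_{N-1}+1$ and does not depend on $\mu$. This proves \eqref{gap}. We choose $\mu_N\ge\mu_{N-1}$ accordingly.

\emph{Step 2. Quasi-compactness.} Let $\mathcal C=\{\ph:\ph/V\in C_0(D)\}$, with norm $\sup|\ph|/V$. Ignoring collisions during $[1,1+\eta]$ changes the kernel $P_M(\yb,\cdot)$ by at most $\P_\yb(\sigma\le1+\eta)$ in total variation. This tends to $0$ with $\eta$, uniformly on compact subsets of $D$. The modified kernel is continuous in total variation, because $S$ has densities. Moments of order above $\mu$ make $V$ uniformly integrable. Hence $\yb\mapsto P_M(\yb,\cdot)$ is continuous on $D$ in $V$-weighted total variation.

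Differences of the $S^i$ hit $0$ almost surely, so by scaling $P_MV$ tends to $0$ at each point of $\R^N\setminus D$. It follows that $P_M$ maps compactly supported continuous functions into $\mathcal C$. By density it acts on $\mathcal C$, with operator norm $\|P_M\|$. By the Arzel\`a--Ascoli theorem, $\chi P_M$ is compact for every continuous $\chi$ with compact support in $D$.

Ignoring the collisions that involve the coordinate of largest modulus, and using (a) for the others, we get
\begin{equation}\label{far}
\limsup_{|\yb|\to\infty}P_MV(\yb)/V(\yb)\le CM^{-\mu/\al-\la_{N-1}}.
\end{equation}
So for a suitable $\chi$, the norm of $(1-\chi)P_M$ is at most twice the right side. Taking $M=2^n$ and using \eqref{gap}, we see that the essential spectral radius of $P_2$ is smaller than its spectral radius $2^{-\la}$.

\emph{Step 3. Proof of \textup{(a)}.} We use the following form of the Krein--Rutman theorem \cite{Nus81}. If a bounded operator preserves a total cone, and its spectral radius exceeds its essential spectral radius, then both it and its adjoint have a positive eigenvector for the spectral radius. This provides $h$ and $\nu$.

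For $\al<2$ and $\yb\in D$, $P_M(\yb,\cdot)$ charges every open set. Indeed, $S$ stays close to any given linear path with positive probability: small upward jumps have an arbitrarily large compensating drift, which they can offset in any proportion. So we may move all coordinates far down in parallel, and then let them jump to their targets one at a time. For $\al=2$, $P_M(\yb,\cdot)$ has a positive density on the Weyl chamber of $\yb$, which suffices for symmetric functions. In both cases $h>0$ on $D$ and $\nu$ has full support.

Suppose that $P_2\ph=\zeta\ph$ with $\ph\neq0$ and $|\zeta|=2^{-\la}$. Then $P_2|\ph|\ge2^{-\la}|\ph|$, and integration against $\nu$ forces equality. So $\ph$ has constant argument and no zero in $D$, and $\zeta=2^{-\la}$. The eigenspace is therefore one-dimensional. There is no Jordan block, because $\nu(h)>0$. After normalization, $2^{n\la}P_2^n$ converges in norm to $\ph\mapsto\nu(\ph)h$.

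Each $P_M$ commutes with $P_2$, so it has $h$ and $\nu$ as eigenvectors. The eigenvalue is multiplicative and locally bounded in $M$, so it equals $M^{-\la}$. The operator norm of a kernel is its weighted total variation norm, so (a) follows. Applied to bounded $\ph$, (a) shows that $\la,\nu,h$ do not depend on $\mu$. For $\al=2$, integrating $P_Mh_0=M^{-\ups/2}h_0$ against $\nu$ gives $\la=\ups/2$.

\emph{Step 4. Proof of \textup{(b)}.} It suffices to check the bound, with $\eta/2$, in the limit along sequences with $s\to\infty$, $t/s\to M'\in[M,M^2]$, and either $\yb_s\to\yb$ or $|\yb_s|\to\infty$. In the first case, Lemma~\ref{L:inv} and \eqref{mom} give
\begin{equation}\label{cc}
P_{s,t}\ph(\yb_s)\to P_{M'}\ph(\yb),
\end{equation}
and we apply (a). In the second case $h/V\to0$. Arguing as for \eqref{far}, with (b) for $N-1$ particles, we get
\[
\limsup\,(t/s)^\la P_{s,t}V(\yb_s)/V(\yb_s)\le CM^{\la-\mu/\al-\la_{N-1}}.
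\]
By \eqref{gap}, this is small for large $M$.
\end{proof}

Fix $\mu\in(\mu_N,\mu_*)$. By (b), $P_{s,Ms}V\le CM^{-\la}V$ for large $M$ and then large $s$, with $C$ independent of $M$. Iterating this, and using \eqref{mom} for the bounded ratios left over, gives for each $\eta>0$
\begin{equation}\label{glob}
P_{s,t}V\le C_\eta(t/s)^{\eta-\la}V\qquad(1\le s\le t).
\end{equation}
Let $\pi_t(\ph)=\E_\xb[\ph(\bar\Xb_t/B_t);\tau>t]$, so that $\pi_t=\pi_sP_{s,t}$.

\begin{proposition}\label{P:yaglom}
For every continuous $\ph=O(V)$, we have $\pi_t(\ph)/q(t)\to\nu(\ph)$.
\end{proposition}

\begin{proof}
Put $c_0=2\nu(V)+1$. Fix $\eta>0$ such that $c_0\eta<1/2$, and such that $h>2\eta V$ near all permutations of $\pm(1,\dots,N)$. Call a measure $\pi$ \emph{good} if $\pi(h)\ge2\eta\pi(V)$. Take $M,s,t$ as in (b) for the two functions $h$ and $V$. Then $\pi'=(t/s)^\la\pi P_{s,t}$ satisfies
\[
\pi'(h)\ge\pi(h)-\eta\pi(V),\qquad\pi'(V)\le\nu(V)\pi(h)+\eta\pi(V).
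\]
If $\pi$ is good, then $\pi'(h)\ge\pi(h)/2$ and $\pi'(V)\le c_0\pi(h)/2$, so $\pi'$ is good. If $\pi$ is not good, then $\pi'(V)\le c_0\eta\,\pi(V)$.

For large $s$, $\pi_s$ dominates a good point mass. To see this, choose a possible step $w$ of $X$ with $mw\ge0$. Move the particles by steps $w$, the foremost first, to within $|w|$ of the points $ms+\operatorname{sgn}(w)\,iB_s$, $i=N,\dots,1$. No collision occurs. Following this point mass shows that $M^{n\la}\pi_{M^ns}(h)\ge c2^{-n}$. Since $h\le CV$ and $c_0\eta<1/2$, some $\pi_{M^ns}$ must be good. Then $\pi_t$ is good for all $t\ge M^{n+1}s$.

Now apply (b) to $\ph$ and to $1$, with an arbitrarily small $\eta'$ and a corresponding $M$. For large $t$,
\[
M^\la\pi_{Mt}(\ph)=\pi_t(h)\big(\nu(\ph)+O(\eta'/\eta)\big),\qquad M^\la q(Mt)=\pi_t(h)\big(1+O(\eta'/\eta)\big).
\]
Divide, and let $\eta'\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nc}(iii)]
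By \eqref{cc} and Proposition~\ref{P:yaglom}, $q(Mt)/q(t)\to\nu(P_M1)=M^{-\la_N}$ for each $M>1$. Ignoring collisions between two groups of walks gives $\la_{N+N'}\ge\la_N+\la_{N'}$. For $z\neq0$ we have $1-\E_ze^{-T/t}\sim a(z)/\int_0^\infty e^{-v/t}u(v)\di v$, which has index $1/\al-1$. So $\la_2=1-1/\al$ by the Tauberian theorem. The remaining claims are part of Proposition~\ref{P:gap}.
\end{proof}

\subsection{Adding one walk}

The error terms in the next section involve an extra walk started next to one of the others. Define
\begin{equation}\label{J}
J(r,v)=\E_\xb\Big[\sum_{i,w}p(w)\,q_{N+1}\big((\Xb_r,X^i_r-w),v\big);\tau>r\Big]\le Nq(r)j(v).
\end{equation}

\begin{lemma}\label{L:J}
Under \St\al\ with $\al>1$, we have $\int_0^sJ(r,v)\di r\le Cq(v)B_v(s/v)^{1/3}$ for $1\le s\le v$.
\end{lemma}

\begin{proof}
For two walks and $r\ge1$,
\begin{equation}\label{two}
\sum_wp(w)\E_{(0,-w)}\big[(1+|\bar X^1_r|/B_r)^\mu;\tau>r\big]\le CB_r/r.
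\end{equation}
Indeed, $j(t)\le CB_t/t$ by Lemma~\ref{L:range}. So the $\mu$-th moment of the increment of $\bar X^1$ over $(t,2t]$, on the survival event, is at most $CB_t^{\mu+1}/t$. This has positive index, and Minkowski's inequality over dyadic intervals gives \eqref{two}.

Let $1\le r\le v$. In $J(r,v)$, keep only three constraints: $\tau>r$; the extra walk avoids $X^i$ during $[r,2r]$; and the original walks avoid each other during $[2r,r+v]$. By \eqref{glob}, the last has conditional probability at most
\[
C(v/r)^{\eta-\la}\,V(\bar\Xb_r/B_r)\,V\big((\bar\Xb_{2r}-\bar\Xb_r)/B_r\big).
\]
Now use \eqref{two}, \eqref{mom}, the bound $\pi_r(V)\le Cq(r)$ from Proposition~\ref{P:yaglom}, and then Potter's bounds:
\[
J(r,v)\le Cq(r)(v/r)^{\eta-\la}B_r/r\le Cq(v)(v/r)^{2\eta}B_r/r.
\]
For $r\le1$, simply $J(r,v)\le Nq(v)$. Since $1/\al\ge1/2$, the lemma follows by integration when $\eta$ is small.
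\end{proof}

\section{Coalescing random walks}\label{S:crw}

\subsection{The evolution equation and density bounds}

In this subsection $p$ is arbitrary. Let $\rho^\theta_N$ be the correlation functions when sites are initially occupied independently with probability $\theta\in(0,1]$. Then $\rho_N^\theta\le\rho_N^1=\rho_N$. The event that all sites of $\xb$ are occupied is destroyed at rate $N$. It is created when a particle from outside $\xb$ jumps to the only vacant site of $\xb$. Therefore
\[
\partial_t\rho^\theta_N(\xb,t)=\mathcal L\rho^\theta_N(\xb,t)-\sum_{i,w}p(w)\rho^\theta_{N+1}((\xb,x_i-w),t),
\]
where $\mathcal L$ is the bounded generator of $\Xb$ killed at $\tau$. By variation of constants, for $s\le t$,
\begin{equation}\label{duh}
\rho^\theta_N(\xb,t)=\E_\xb[\rho^\theta_N(\Xb_s,t-s);\tau>s]
-\int_0^s\E_\xb\Big[\sum_{i,w}p(w)\rho^\theta_{N+1}((\Xb_r,X^i_r-w),t-r);\tau>r\Big]\di r.
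\end{equation}
Negative correlation (Lemma~\ref{L:neg}) says that $\rho_N\le\rho^N$. Dropping the integral in \eqref{duh} gives
\begin{equation}\label{crude}
\rho_N(\xb,t)\le\rho(t-s)^Nq_N(\xb,s),\qquad\rho^\theta_N(\xb,t)\le\theta^Nq_N(\xb,t).
\end{equation}
Put $U(s,t)=\E_\xb[\rho_N(\Xb_s,t-s);\tau>s]$. Inserting \eqref{crude} for $N+1$ points into \eqref{duh}, we obtain
\begin{gather}
0\le U(s,t)-\rho_N(\xb,t)\le\rho(t/4)^{N+1}\int_0^sJ(r,t/2)\di r\qquad(s\le t/4),\label{U}\\
\rho_N(\xb,t)\ge\theta^N\Big(q(t)-\theta\int_0^tJ(r,t-r)\di r\Big).\label{low}
\end{gather}
For $N=1$, the evolution equation reads
\begin{equation}\label{ode}
-\rho'(t)=\sum_wp(w)\rho_2((0,-w),t).
\end{equation}

\begin{proposition}\label{P:apriori}
For every kernel and all $t>0$, we have $\frac12\le\rho(t)R(t)\le224$. Consequently,
\begin{equation}\label{reg}
\rho(t/4)\le C\rho(t),\qquad\rho(t)j(t/2)\le C/t,\qquad|\rho'(t)|\le C\rho(t)/t.
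\end{equation}
\end{proposition}

\begin{proof}
The lower bound is \eqref{low} with $N=1$ and $\theta=1/R(t)$.

For the upper bound, write $\rho=\rho(t)$ and choose $s$ with $\rho R(s)=4$. Let $Z$ be the number of particles of $\xi_t$ whose paths are at the origin at time $t+s$. Then $\E Z=\rho$ and $\P(Z>0)=\rho(t+s)$. For each $v$,
\[
\sum_z\P(0,z\in\xi_t)u_v(z)=\E\Big(\sum_{y\in\xi_t}p_v(y)\Big)^2\ge\rho^2.
\]
So translation invariance and \eqref{range} give
\[
\E Z^2=\sum_z\P(0,z\in\xi_t)\P_z(T\le s)\ge\rho^2s/G(s)\ge\rho^2R(s)/2=2\rho.
\]
By negative correlation, $\E Z(Z-1)\le\rho^2R(s)=4\rho$ and $\E Z(Z-1)(Z-2)\le3\rho^3R(s)^2=48\rho$. For the last bound, sum over triples of starting points modulo translation, and choose the pair that meets first. Summing over the start of the third path gives a factor at most $R(s)$, by the strong Markov property at that meeting. Summing over the displacement of the pair gives another. By the Cauchy--Schwarz inequality,
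\[
\rho(t)-\rho(t+s)=\E(Z-1)^+\ge\frac{(\E Z(Z-1))^2}{\E Z^2(Z-1)}\ge\frac\rho{56}.
\]
Let $c_1=55/56$. Let $t_k$ be the first time at which $\rho=c_1^k$, and define $s_k$ by $R(s_k)=4c_1^{-k}$. We have shown that $t_{k+1}\le t_k+s_k$. Since $R(s)/s$ decreases, $s_k\le c_1s_{k+1}$, and so $t_{k+1}\le56s_k$. For $t\in[t_k,t_{k+1}]$ this gives $R(t)\le56R(s_k)\le224/\rho(t)$.

The first two bounds in \eqref{reg} now follow from Lemma~\ref{L:range}. The third follows from $-\rho'(t)\le\rho(t/2)^2j(t/2)$, which holds by \eqref{ode} and \eqref{crude}.
\end{proof}

\subsection{Proof of Theorems~\ref{T:den} and~\ref{T:main} under \SV}

\begin{proposition}\label{P:mf}
Assume \SV. Let $s=s(t)\to\infty$ be such that
\[
\omega(t):=\frac st+\frac{t\,u(s/8)}{G(s)}\to0.
\]
Then $\rho_N(\xb,t)=\rho(t)^Nq(t)(1+O(\omega))$. This remains true when $\rho_N$ and $q$ are averaged over any fixed law of distinct configurations $\xb$.
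\end{proposition}

\begin{proof}
Put $\bar\rho=\rho(t-s)$. By \eqref{reg} and \eqref{haz},
\[
\bar\rho=\rho(t)(1+O(\omega)),\qquad q(s/2)=q(t)(1+O(\omega)).
\]
Slow variation gives $\int_0^sq\le Csq(s)$. So by \eqref{J} and \eqref{reg}, the error in \eqref{U} is $O(\omega\rho(t)^Nq(t))$. Also $U(s,t)\le\bar\rho^Nq(s)$, and
\[
U(s,t)\ge q(s/2)\inf_\zb\E_\zb\rho_N(\Xb_{s/2},t-s)-\bar\rho^N\big(q(s/2)-q(s)\big).
\]
It remains to bound the infimum from below by $\bar\rho^N(1-C\omega)$.

Let $Z_i=\bar\rho^{-1}\sum_{y\in\xi_{t-s}}p_{s/2}(y-z_i)$. By \eqref{sup}, \eqref{range} and Proposition~\ref{P:apriori}, $\max p_{s/2}/\bar\rho\le C\omega$. We have $\E Z_i=1$, and negative correlation gives $\operatorname{Var}Z_i\le C\omega$. For nonnegative numbers,
\[
\prod_iZ_i\ge1+\sum_i(Z_i-1)-C_N\sum_i(Z_i-1)^2.
\]
This follows by expansion if all $|Z_i-1|\le1$, and otherwise the right side is negative for large $C_N$. Hence $\E\prod_iZ_i\ge1-C\omega$.

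Now expand $\E\prod_iZ_i$ as a sum over $(y_1,\dots,y_N)$. By negative correlation, the terms with exactly $k<N$ different values contribute $O(\omega^{N-k})$. The other terms sum to $\bar\rho^{-N}\E_\zb\rho_N(\Xb_{s/2},t-s)$. This proves the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:den}(i) and Theorem~\ref{T:main}(i), (ii)]
For $s=\de t$ we have $\omega\to\de$, so a suitable $s(t)$ exists by a diagonal argument. Under \St\al\ with $\al\le1$ and $\gamma<\al/(1+\al)$, take $s=t\eps(t)^\gamma$. The function $\eps^\gamma$ is regularly varying with index greater than $-1$, so $s\to\infty$. Potter's bounds give $\omega\le\eps^\gamma+C\eps^{1-\gamma(1/\al+\eta)}=O(\eps^\gamma)$ for small $\eta$. This proves Theorem~\ref{T:main}(i).

Next, apply Proposition~\ref{P:mf} to $\xb=(0,-w)$ with $w$ distributed according to $p$. Then $q=j$, and \eqref{ode} becomes $(1/\rho)'=j(1+O(\omega))$. So $1/\rho\sim R/2$. Under \St\al, the relative error is $O(\eps^\gamma)$ by Karamata's theorem. Moreover $R(t)=(t/G(t))(1+O(\omega))$, by \eqref{range} and $G(t)\le G(s)+tu(s)$. This proves Theorem~\ref{T:den}(i). Theorem~\ref{T:main}(ii) now follows from Theorem~\ref{T:nc}, since $\kappa_\beta>0$.
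\end{proof}

\subsection{Proof of Theorems~\ref{T:den} and~\ref{T:main} for $\al>1$}

Assume \St\al\ with $\al>1$. By Proposition~\ref{P:apriori}, $\rho(t)\asymp1/B_t$.

\begin{lemma}\label{L:macro}
There is a bounded function $\varrho_N$ on $D$, determined by the law of $S$, such that $B_t^N\rho_N(\xb^t,t)\to\varrho_N(\yb)$ whenever $\xb^t/B_t\to\yb\in D$.
\end{lemma}

\begin{proof}
We first show that for continuous $\ph$ of compact support,
\begin{equation}\label{vague}
\sum_\zb\ph(\zb/B_t)\rho_N(\zb,t)\quad\text{has a limit determined by the law of }S.
\end{equation}
The forward paths have drift $-m$. By translation invariance, we may view $\xi_t$ from $\lfloor-mt\rfloor$, in a window $\Lambda$ of radius $CB_t$ about that point.

Let $\xi^n_t\subset\xi_t$ be the system started from $\{\lfloor kB_t/n\rfloor:|k|\le n^2\}$. It can be built from independent walks by removing walk $k$ at time $\sigma_k=\min\{\tau_{ik}:i<k,\ \tau_{ik}<\sigma_i\}$. A tie $\tau_{ik}=\sigma_i$ requires a triple meeting. So by Lemma~\ref{L:inv}, for fixed $n$ the centered and rescaled set $\xi^n_t$ converges in law. By negative correlation, all moments of $|\xi_t\cap\Lambda|$ are bounded. Hence \eqref{vague} will follow from
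\begin{equation}\label{grid}
\lim_{n\to\infty}\limsup_{t\to\infty}\E|(\xi_t\setminus\xi^n_t)\cap\Lambda|=0.
\end{equation}

Let $\xi^-$ be the system started from all sites at time $-\de t$, so that $\xi^-_t\subset\xi_t$. By \eqref{reg},
\[
\E|(\xi_t\setminus\xi^-_t)\cap\Lambda|=|\Lambda|\big(\rho(t)-\rho(t+\de t)\big)\le C\de.
\]
A point of $(\xi^-_t\setminus\xi^n_t)\cap\Lambda$ descends from some $z\in\xi^-_0$. Either $|z|>LB_t$, or the path from $z$ has not met the path from the nearest grid point. For large $L$ and $n\ge L$, the expected number of such points is therefore at most
\[
\rho(\de t)\Big(|\Lambda|\,\P_0(|\bar X_t|>LB_t/2)+3LB_t\max_{|z|\le B_t/n+1}\P_z(T>t)\Big).
\]
Let $t\to\infty$, $n\to\infty$, $L\to\infty$ and $\de\to0$, in this order, and use \eqref{near}. This proves \eqref{grid}.

Now take $s=\de t$. By \eqref{U}, \eqref{J} and \eqref{reg},
\[
B_t^N\Big|\rho_N(\xb^t,t)-\sum_\zb\rho_N(\zb,t-s)\prod_ip_s(z_i-x_i^t)\Big|\le C\de+C\,\P_{\xb^t}(\tau\le\de t),
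\]
with $C$ independent of $\xb^t$. The right side vanishes as $t\to\infty$ and then $\de\to0$, by Lemma~\ref{L:inv}. For fixed $\de$, $B_t^N$ times the sum converges, by the local limit theorem, translation invariance and \eqref{vague}. Its tails are negligible because $\rho_N\le CB_t^{-N}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:den}(ii) and Theorem~\ref{T:main}(iii)]
Lemma~\ref{L:macro} with $N=1$ gives $B_t\rho(t)\to\varrho_1$, and $\varrho_1>0$ by Proposition~\ref{P:apriori}.

Fix $\de\in(0,1/4]$. Given $\tau>\de t$, $\bar\Xb_{\de t}/B_{\de t}$ converges in law to $\nu$ by Proposition~\ref{P:yaglom}. For $\al=2$ this holds up to permutations, which suffices because $\rho_N$ is symmetric. Also $q(\de t)/q(t)\to\de^{-\la_N}$. So Lemma~\ref{L:macro} and translation invariance give
\[
\frac{B_t^NU(\de t,t)}{q(t)}\longrightarrow
k_\de:=\de^{-\la_N}(1-\de)^{-N/\al}\int_D\varrho_N\Big(\big(\tfrac\de{1-\de}\big)^{1/\al}\yb\Big)\,\nu(\mathrm d\yb).
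\]
By \eqref{U} and Lemma~\ref{L:J}, every limit point of $B_t^N\rho_N(\xb,t)/q(t)$ lies in $[k_\de-C\de^{1/3},k_\de]$. Since $\de$ is arbitrary, this ratio has a finite limit $k$, and $k=\lim_{\de\downarrow0}k_\de$. In particular, $k$ depends only on $N$ and the law of $S$.

It remains to show that $k>0$. Use Lemma~\ref{L:J} for $r\le t/2$ and \eqref{J} for $r>t/2$:
\[
\int_0^tJ(r,t-r)\di r\le\int_0^{t/2}J(r,t/2)\di r+Nq(t/2)R(t)\le C_1B_tq(t).
\]
Taking $\theta=1/(2C_1B_t)$ in \eqref{low} gives $\rho_N(\xb,t)\ge cB_t^{-N}q(t)$. Thus $K_N=k/\varrho_1^N\in(0,\infty)$. The scale of $S$ can be absorbed into $B_t$, so $K_N$ depends only on $N,\al,\beta$.
\end{proof}

\appendix
\section{Negative correlation}

The following inequality is known; see \cite{Arr81} for two points and \cite{BK00,BK02} for inequalities with several points. We recall a proof to make clear that it needs no symmetry.

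\begin{lemma}\label{L:neg}
For every kernel, $\rho_N(\xb,t)\le\rho(t)^N$.
\end{lemma}

\begin{proof}
Start from a finite set and use time steps of length $t/n$. Give each space-time site an independent arrow, equal to $w$ with probability $tp(w)/n$ for $0<|w|\le n$, and equal to $0$ otherwise. Only finitely many arrows matter. Paths that end at different sites use disjoint sets of arrows. Reimer's inequality \cite{Rei00}, iterated, says that on a finite product space the probability that several events occur on disjoint sets of coordinates is at most the product of their probabilities. Apply it to the events that $x_i$ is occupied at time $t$. Then let $n\to\infty$, and finally let the initial set increase to $\Z^d$.
\end{proof}

\end{document}
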